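\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gF}{{\mathcal F}}
\newcommand{\gH}{{\mathcal H}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\gQ}{{\mathfrak Q}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[One-electron binding in non-relativistic QED]
{A short proof of the one-electron binding condition in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbaroux, Chen and Vugalter that
atoms in non-relativistic QED are stable against the loss of one electron.
The photon clouds of the two clusters are merged by a unitary rotation of two
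copies of the field. No photons are cut off, and the regularity and decay
hypotheses of the original theorem are not needed.
\end{abstract}

\section{Introduction}

Atoms and positive ions described by a Schr\"odinger operator have a ground
state. This is due to Kato \cite{Kato} for Helium and to Zhislin
\cite{Zhislin} in general. The HVZ theorem reduces the question to a binding
condition, which says that the system has less energy than any of its
decompositions into two clusters. To verify it, one places an electron at
distance $R$ from the remaining ion. Confining the two clusters costs
$O(R^{-2})$, while their attraction is of order $R^{-1}$.

In non-relativistic QED, ground states were obtained for small coupling by
Bach, Fr\"ohlich and Sigal \cite{BFS}. Griesemer, Lieb and Loss \cite{GLL}
proved that the binding conditions imply the existence of a ground state at
any coupling. Verifying these conditions is harder than in quantum mechanics.
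Each cluster carries a cloud of photons, and both clouds have to be placed in
a single Fock space. Scaling suggests that this costs an energy of order
$R^{-1}$, which is as large as the attraction.

Barbaroux, Chen and Vugalter \cite{BCV} reduced the cost to $o(R^{-1})$ for the
removal of one electron. They assumed that both clusters have ground states
with finite photon number and some regularity in the photon momenta. Lieb and
Loss \cite{LL} then proved the binding conditions for all cluster
decompositions, without any assumption on the free electron. Both proofs cut
off each cloud outside a ball, estimate the effect of the cutoff on every term
of the Hamiltonian, form a symmetrized product of the truncated states, and
estimate the cross terms in that product.

Here we prove the theorem of \cite{BCV} without truncating the clouds. We add a
second copy of the field which is not coupled to the electrons. This does not
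change the ground state energy, and it gives each cloud a Fock space of its
own. We then rotate the two copies into each other, by an angle which depends
on the position of the photon. The angle is $0$ near the ion and $\pi/2$ near
the distant electron, so that each cluster interacts with its own cloud. The
rotation is unitary, hence there are no normalization errors, and Bose symmetry
is automatic. Two one-photon estimates remain, one for the dispersion relation
and one for the coupling function.

The electronic part of our trial state is that of \cite{Zhislin,BCV}. The
rotation is the beam splitter of quantum optics. It extends to a unitary
operator the partition of unity in Fock space of Derezi\'nski and G\'erard
\cite{DG}, which was used in \cite{GLL} to split a state into two parts and
obtain lower bounds. We use it in the opposite direction. Griesemer \cite{Gr}
merged two truncated clouds with an error $o(1)$, in the presence of an
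infrared cutoff; the commutator bound of order $R^{-1}$ that we sharpen in
Lemma~\ref{lem:Hf} appears there. The new element is the proof, not the
inequality, and we do not treat the other cluster decompositions covered by
\cite{LL}.

\section{Definitions and main result}\label{s2}

Let $\h=L^2(\R^3;\C^2)$ be the one-photon space and $\gF$ the bosonic Fock
space over $\h$. We write $a(g)=\sum_\lambda\int\overline{g(k,\lambda)}\,
a_\lambda(k)\,\dd k$ and $\phi(g)=a(g)+a^*(g)$. With $\omega=|k|$, the field
energy, field momentum and photon number are $H_f=\dd\Gamma(\omega)$,
$P_f=\dd\Gamma(k)$ and $N_f=\dd\Gamma(1)$. The polarization vectors are
\[
 \varepsilon_1(k)=\frac{(k_2,-k_1,0)}{\sqrt{k_1^2+k_2^2}},\qquad
 \varepsilon_2(k)=\frac{k}{|k|}\wedge\varepsilon_1(k).
\]
Fix any $\alpha>0$ and a real ultraviolet cutoff $\zeta$ of class $C^1$ with
compact support. The vector potential and its curl, multiplied by
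$\sqrt\alpha$, are $\phi(G_x)$ and $\phi(K_x)$, where
\[
 G_x(k,\lambda)=\sqrt\alpha\,\frac{\zeta(|k|)}{2\pi|k|^{1/2}}\,
 \varepsilon_\lambda(k)\,e^{-ik\cdot x},\qquad K_x=-ik\wedge G_x .
\]
Let $\gH_N^{el}=\bigwedge^N L^2(\R^3;\C^2)$ and $p_j=-i\nabla_{x_j}$. The
Pauli-Fierz Hamiltonian on $\gH_N^{el}\otimes\gF$ is
\[
 H_N=\sum_{j=1}^N\Big\{\big(p_j+\phi(G_{x_j})\big)^2+\sigma_j\cdot\phi(K_{x_j})
 +V(x_j)\Big\}+\sum_{i<j}W(x_i-x_j)+H_f ,
\]
and $E_N=\inf\sigma(H_N)$. The potentials are real and $-\Delta$-bounded with
relative bound zero, and $W$ is radial. For some positive $\gamma_0$,
$\gamma_1$, $r_0$, they satisfy
\begin{equation}\label{eq:VW}
 V(x)\le-\frac{\gamma_0}{|x|},\qquad W(x)\le\frac{\gamma_1}{|x|}
 \qquad\text{for }|x|>r_0 .
\end{equation}

Let $T$ be the operator $H_1$ with $V=0$. Its fibre at total momentum zero is
\[
 T(0)=\big(-P_f+\phi(G_0)\big)^2+\sigma\cdot\phi(K_0)+H_f
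 \qquad\text{on }\C^2\otimes\gF .
\]
Put $\Sigma=\inf\sigma(T)$ and $\Sigma_0=\inf\sigma(T(0))$.

We denote form domains by $\gQ$, and the quadratic form of $B$ at $\Psi$ by
$\langle B\rangle_\Psi$. The fields $\phi(G_x)$ and $\phi(K_x)$ are bounded
relative to $H_f^{1/2}$, uniformly in $x$. Consequently
$\gQ(H_N)=\gQ(-\Delta+H_f)$ and $\gQ(T(0))=\gQ(P_f^2+H_f)$; see \cite{HH} for a
discussion of domains.

\medskip\noindent
{\bf Condition $\mathfrak C_1'$.} We have $\Sigma=\Sigma_0$, and $T(0)$ has a
normalized ground state $\Omega_0\in\gQ(N_f)$.

\medskip\noindent
{\bf Condition $\mathfrak C_2'$.} The operator $H_{N-1}$ has a normalized ground
state $\Upsilon\in\gQ(N_f)$.

\begin{theorem}\label{mainthm}
Assume $\mathfrak C_1'$, $\mathfrak C_2'$ and \eqref{eq:VW}, with
$\gamma_0/\gamma_1>N-1$. Then
\[
 E_N<E_{N-1}+\Sigma .
\]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{BCV} (Theorem~2.1 there). The
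Conditions $\mathfrak C_1$ and $\mathfrak C_2$ of that paper consist of
$\mathfrak C_1'$ and $\mathfrak C_2'$ together with further requirements. These
are that $\|\nabla_k a_\lambda(k)\Omega_0\|$ and
$\|\nabla_k a_\lambda(k)\Upsilon\|$ belong to $L^{p_0}+L^2$ for some
$p_0\in(6/5,2]$, and that $\sum_j|x_j|\Upsilon$ is square integrable. We use
none of them.
\end{remark}

For $\Psi\in\gQ(N_f)$, let $\ba\Psi$ be the vector-valued function
$(k,\lambda)\mapsto a_\lambda(k)\Psi$. One-photon operators act on it in the
variables $(k,\lambda)$, and
\begin{equation}\label{eq:ba}
 \|\ba\Psi\|=\|N_f^{1/2}\Psi\|,\qquad
 \langle\dd\Gamma(b)\rangle_\Psi=\langle\ba\Psi,b\,\ba\Psi\rangle,\qquad
 a(g)\Psi=\langle g,\ba\Psi\rangle_\h .
\end{equation}

We use only one coordinate of the photon position, namely the self-adjoint
operator $y=i\partial/\partial k_3$ on $\h$. It satisfies
\begin{equation}\label{eq:y}
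 (e^{ihy}\varphi)(k)=\varphi(k-he_3),\qquad
 e^{ik\cdot x}\,y\,e^{-ik\cdot x}=y+x\cdot e_3 .
\end{equation}
The Fourier transform in $k_3$ turns $y$ into multiplication by a real
variable, also called $y$. If $\varphi$ is an element of $\h$, possibly
vector-valued, we write $[\varphi](y)$ for the norm of this transform in all
variables other than $y$. Thus $\|[\varphi]\|_{L^2(\R)}=\|\varphi\|$ and
$[e^{-ik\cdot x}\varphi](y)=[\varphi](y-x\cdot e_3)$.

From now on, we fix $\delta\in(0,1/4)$ so small that
\begin{equation}\label{eq:nu}
 \nu:=\frac{\gamma_0}{1+\delta}-\frac{(N-1)\gamma_1}{1-2\delta}>0 .
\end{equation}
All limits refer to $R\to\infty$, and constants do not depend on $R$.

\section{Approximate ground states of the two clusters}

We localize the electrons only. Write $X=(x_1,\dots,x_{N-1})$. Pick a smooth
radial function $\chi(X)$ supported in $\{|X|<\delta\}$, with $0\le\chi\le1$ and
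$\chi(0)=1$. Pick also a real $f\in C_0^\infty(\R^3)$ supported in
$\{|x|<\delta\}$, with $\|f\|=1$. Let $\chi_R(X)=\chi(X/R)$ and
$f_R(x)=R^{-3/2}f(x/R-e_3)$, and define the unit vectors
\[
 \Upsilon_R=\frac{\chi_R\Upsilon}{\|\chi_R\Upsilon\|},\qquad
 \Theta_R(x)=f_R(x)\,e^{-ix\cdot P_f}\Omega_0 .
\]
Since $\|\chi_R\Upsilon\|\to1$, we may assume $\|\chi_R\Upsilon\|\ge1/2$. (If
$N=1$, then $\Upsilon_R=\Upsilon$ is the vacuum.)

\begin{lemma}\label{lem:clusters}
The states $\Upsilon_R$ and $\Theta_R$ are bounded in $\gQ(-\Delta+H_f+N_f)$, and
\[
 \langle H_{N-1}\rangle_{\Upsilon_R}=E_{N-1}+O(R^{-2}),\qquad
 \langle T\rangle_{\Theta_R}=\Sigma_0+O(R^{-2}).
\]
\end{lemma}

\begin{proof}
Boundedness follows from the product rule, as
$\Upsilon\in\gQ(-\Delta+H_f+N_f)$ and $\Omega_0\in\gQ(P_f^2+H_f+N_f)$. The
eigenvalue equation and the IMS formula give
\[
 \langle H_{N-1}-E_{N-1}\rangle_{\chi_R\Upsilon}
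 =\big\||\nabla\chi_R|\Upsilon\big\|^2=O(R^{-2}).
\]
Next, $\phi(G_x)e^{-ix\cdot P_f}=e^{-ix\cdot P_f}\phi(G_0)$, and likewise for $K$.
Hence
\[
 \big(p+\phi(G_x)\big)\Theta_R
 =e^{-ix\cdot P_f}\big\{-i(\nabla f_R)\Omega_0
 +f_R\big(-P_f+\phi(G_0)\big)\Omega_0\big\}.
\]
The two terms on the right are orthogonal because $\int f_R\nabla f_R=0$.
Therefore $\langle T\rangle_{\Theta_R}=R^{-2}\|\nabla f\|^2+\Sigma_0$.
\end{proof}

\section{Merging the photon clouds}

Identify $\gF\otimes\gF$ with the Fock space over $\h\oplus\h$, and let
\[
 \widehat H=H_N\otimes 1+1\otimes H_f\ \ge\ E_N
 \qquad\text{on }\gH_N^{el}\otimes\gF\otimes\gF .
\]
This is the Pauli-Fierz Hamiltonian with coupling functions $(G_x,0)$ and
$(K_x,0)$, and with dispersion $\omega$ in both components. Its quadratic form
also makes sense on states which are not antisymmetric. Put
\[
 \Xi_R=\Upsilon_R\otimes\Theta_R ,
\]
where $\Theta_R$ carries the $N$-th electron and the second copy of the field.
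On the support of $\Xi_R$,
\begin{equation}\label{eq:supp}
 |x_j|<\delta R\quad(j<N),\qquad |x_N-Re_3|<\delta R .
\end{equation}

Choose $\theta\in C_0^\infty(\R;[0,\pi/2])$ with $\theta(t)=0$ for
$|t|\le2\delta$ and $\theta(t)=\pi/2$ for $|t-1|\le2\delta$. Set
\[
 U(t)=\begin{pmatrix}\cos\theta(t)&\sin\theta(t)\\
 -\sin\theta(t)&\cos\theta(t)\end{pmatrix},\qquad U_R=U(y/R).
\]
The operator $U_R$ is unitary on $\h\oplus\h$. Our trial state is the unit vector
\[
 \Psi_R=\Gamma(U_R)\,\Xi_R ,
\]
where $\Gamma(U_R)$ applies $U_R$ to every photon.

\begin{theorem}\label{thm:merge}
Let $I=V(x_N)+\sum_{j<N}W(x_j-x_N)$. The state $\Psi_R$ has finite energy, and
\[
 \langle\widehat H\rangle_{\Psi_R}
 =\langle H_{N-1}\rangle_{\Upsilon_R}+\langle T\rangle_{\Theta_R}
 +\langle I\rangle_{\Xi_R}+o(R^{-1}).
\]
\end{theorem}

Conjugation by $\Gamma(U_R)$ leaves the electron variables alone. It replaces
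$\dd\Gamma(\omega)$ by $\dd\Gamma(U_R^*\omega U_R)$, and $\phi(g)$ by
$\phi(U_R^*g)$. We estimate these two changes in turn.

\subsection{The error in the field energy}

\begin{lemma}\label{lem:Hf}
$\langle\dd\Gamma(U_R^*\omega U_R)\rangle_{\Xi_R}
=\langle\dd\Gamma(\omega)\rangle_{\Xi_R}+o(R^{-1})$.
\end{lemma}

\begin{proof}
Write $U(t)=1+\int e^{iqt}\,\widehat U(q)\,\dd q$, where $\widehat U$ is a
matrix-valued Schwartz function. By \eqref{eq:y},
\[
 D_{R,q}:=R\,[\omega,e^{iqy/R}]=e^{iqy/R}\,R\big(|k+qe_3/R|-|k|\big).
\]
This operator has norm at most $|q|$ and converges strongly to $qk_3/|k|$. In
particular,
\[
 L_{R,t}:=R\,[\omega,U(y/R+t)]=\int e^{iqt}\,\widehat U(q)\,D_{R,q}\,\dd q
\]
is bounded. If $U'(t)=0$, then $\int e^{iqt}\,\widehat U(q)\,q\,\dd q=0$, and we
may subtract $qk_3/|k|$ from $D_{R,q}$ in the integral. For every fixed
vector-valued $\varphi$, dominated convergence then gives
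\begin{equation}\label{eq:strong}
 \sup_{t:\,U'(t)=0}\|L_{R,t}\varphi\|\le
 \int\|\widehat U(q)\|\,\big\|(D_{R,q}-qk_3/|k|)\varphi\big\|\,\dd q
 \longrightarrow0 .
\end{equation}

We have $U_R^*\omega U_R=\omega+R^{-1}U_R^*L_{R,0}$, and $\|\ba\Xi_R\|$ is
bounded. By \eqref{eq:ba}, it suffices to show that
$\|L_{R,0}\,\ba\Xi_R\|\to0$. Now
\[
 \ba\Xi_R=(\ba\Upsilon_R\otimes\Theta_R,\ \Upsilon_R\otimes\ba\Theta_R),\qquad
 \ba\Theta_R(x)=f_R(x)\,e^{-ik\cdot x}e^{-ix\cdot P_f}\ba\Omega_0 .
\]
By \eqref{eq:y}, conjugation with $e^{-ik\cdot x}$ changes $L_{R,0}$ into
$L_{R,t}$ with $t=x\cdot e_3/R$. On the support of $f_R$ we have
$|t-1|<\delta$. Hence
\[
 \|L_{R,0}\,\ba\Xi_R\|\le2\|L_{R,0}(\ba\Upsilon,0)\|
 +\sup_{|t-1|<\delta}\|L_{R,t}(0,\ba\Omega_0)\| .
\]
Both terms tend to zero by \eqref{eq:strong}, since $U'$ vanishes at all the
values of $t$ that occur.
\end{proof}

\subsection{The error in the coupling functions}

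Let $F$ stand for $G$ or $K$. After the rotation, the $j$-th electron is
coupled through
\[
 F_j'=U_R^*(F_{x_j},0)
 =\big(\cos\theta(y/R)\,F_{x_j},\ \sin\theta(y/R)\,F_{x_j}\big).
\]
For two independent clusters, it would be coupled through
\[
 F_j=(F_{x_j},0)\quad(j<N),\qquad F_N=(0,F_{x_N}).
\]

\begin{lemma}\label{lem:coupling}
For every $j$, $\ \|a(F_j'-F_j)\,\Xi_R\|=o(R^{-1})$.
\end{lemma}

\begin{proof}
We treat each of the three components of $F$ separately. For $u\in L^2(\R)$,
define the seminorm
\[
 \eta_R(u)=\sup_{t\in\R}\ R\int_{|y|>\delta R}[F_0](y)\,|u(y+t)|\,\dd y .
\]
Lemma~\ref{lem:app} of the Appendix shows that, for $|y|>\delta R$,
\[
 R\,[F_0](y)\le CR|y|^{-3/2}+\delta^{-1}\ell(y),\qquad\ell\in L^2(\R).
\]
On this region, the first term has constant $L^2$ norm and tends to zero
uniformly, and the second tends to zero in $L^2$. Thus $\eta_R(u)\to0$ for
$u\in L^1\cap L^2$, and
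\begin{equation}\label{eq:eta}
 \eta_R(u)\le C\|u\|_2,\qquad \eta_R(u)\to0\qquad\text{for all }u\in L^2(\R),
\end{equation}
where the last statement follows by density.

Fix electron positions satisfying \eqref{eq:supp}. By the choice of $\theta$,
both components of $F_j'-F_j$ have the form $w(y)F_{x_j}$, where $|w|\le1$ and
$w(y)=0$ for $|y-x_j\cdot e_3|\le\delta R$. For such $w$, any $z\in\R^3$ and any
$\psi\in\gQ(N_f)$, \eqref{eq:ba} and the Schwarz inequality give
\begin{align*}
 \|a(wF_{x_j})\,e^{-iz\cdot P_f}\psi\|
 &\le\int|w(y)|\,[F_0](y-x_j\cdot e_3)\,[\ba\psi](y-z\cdot e_3)\,\dd y\\
 &\le R^{-1}\eta_R([\ba\psi]).
\end{align*}
We apply this in the first copy of the field with $\psi=\Upsilon(X)$, $z=0$,
and in the second with $\psi=\Omega_0$, $z=x_N$. The result is
\[
 R\,\|a(F_j'-F_j)\,\Xi_R(X,x_N)\|\le2|f_R(x_N)|\,
 \Big(\eta_R([\ba\Upsilon(X)])+\|\Upsilon(X)\|\,\eta_R([\ba\Omega_0])\Big).
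\]
Square this inequality and integrate over $x_N$ and $X$. The integral tends to
zero by \eqref{eq:eta} and dominated convergence, because
$\int\|\ba\Upsilon(X)\|^2\,\dd X=\langle N_f\rangle_\Upsilon<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:merge}}

The field energy of $\Psi_R$ is finite by Lemma~\ref{lem:Hf}, and
$\|p_j\Psi_R\|=\|p_j\Xi_R\|$. So $\Psi_R$ has finite energy. Put
$\Pi_j=p_j+\phi(G_j)$ and $\Pi_j'=p_j+\phi(G_j')$. Then
\begin{equation}\label{eq:diff}
\begin{split}
 \langle\widehat H\rangle_{\Psi_R}&-\langle H_{N-1}\rangle_{\Upsilon_R}
 -\langle T\rangle_{\Theta_R}-\langle I\rangle_{\Xi_R}\\
 &=\langle\dd\Gamma(U_R^*\omega U_R-\omega)\rangle_{\Xi_R}
 +\sum_{j=1}^N\langle\sigma_j\cdot\phi(K_j'-K_j)\rangle_{\Xi_R}\\
 &\quad+\sum_{j=1}^N\big(\|\Pi_j'\Xi_R\|^2-\|\Pi_j\Xi_R\|^2\big).
\end{split}
\end{equation}
The first term on the right is $o(R^{-1})$ by Lemma~\ref{lem:Hf}. The magnetic
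terms equal $2\re\langle\sigma_j\Xi_R,a(K_j'-K_j)\Xi_R\rangle$, and they are
$o(R^{-1})$ by Lemma~\ref{lem:coupling}.

For the kinetic terms we use normal ordering. Let $S=\Pi_j'+\Pi_j$ and
$g=G_j'-G_j$, so that $\Pi_j'-\Pi_j=\phi(g)$. We have
$\operatorname{div}_{x_j}g=0$, because $k\cdot G_x=0$ and $U_R$ does not depend
on $x$. Hence
\[
 \sum_{m=1}^3[S_m,a^*(g_m)]=\langle G_j'+G_j,\,G_j'-G_j\rangle .
\]
The real part of the right side is $\|G_j'\|^2-\|G_j\|^2$, which is zero since
$U_R$ is unitary. It follows that
\[
 \|\Pi_j'\Psi\|^2-\|\Pi_j\Psi\|^2=\re\langle S\Psi,\phi(g)\Psi\rangle
 =2\re\langle S\Psi,a(g)\Psi\rangle .
\]
This holds for smooth states with finitely many photons, and by continuity for
all $\Psi\in\gQ(-\Delta+N_f)$. Take $\Psi=\Xi_R$. Then $\|S\Xi_R\|$ is bounded by
Lemma~\ref{lem:clusters} and the inequality
$\|\phi(h)\Psi\|\le2\|h\|\,\|(N_f+1)^{1/2}\Psi\|$. Moreover
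$\|a(g)\Xi_R\|=o(R^{-1})$ by Lemma~\ref{lem:coupling}. So the last sum in
\eqref{eq:diff} is also $o(R^{-1})$. \qed

\section{Proof of Theorem~\ref{mainthm}}

The state $\Psi_R$ is antisymmetric in the first $N-1$ electrons, and it is
supported in the region \eqref{eq:supp}. The $N$ states obtained by exchanging
the last electron with the $j$-th one, $1\le j\le N$, therefore have disjoint
supports in the electron positions. The form of $\widehat H$ is local in these
positions and invariant under permutations. Hence the normalized
antisymmetrization of $\Psi_R$ has the same energy as $\Psi_R$, and
\[
 E_N\le\langle\widehat H\rangle_{\Psi_R}.
\]

In the region \eqref{eq:supp} we have $(1-\delta)R\le|x_N|\le(1+\delta)R$, and
$|x_j-x_N|\ge(1-2\delta)R$ for $j<N$. For large $R$, \eqref{eq:VW} and
\eqref{eq:nu} give $I\le-\nu/R$ there. By Theorem~\ref{thm:merge} and
Lemma~\ref{lem:clusters},
\[
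 E_N\le E_{N-1}+\Sigma_0-\frac{\nu}{R}+o(R^{-1}).
\]
Since $\Sigma_0=\Sigma$ and $\nu>0$, the theorem follows by taking $R$ large.
\qed

\section{Appendix}

The singularities of the polarization vectors impair the decay of the coupling
functions in position space, as is discussed in \cite{LL}. They lie on the
$k_3$-axis, so they do not affect derivatives in the direction of that axis.

\begin{lemma}\label{lem:app}
Let $F_0$ be a component of $G_0$ or of $K_0$. There are $C<\infty$ and
$\ell\in L^2(\R)$ such that
\[
 [F_0](y)\le C|y|^{-3/2}+|y|^{-1}\ell(y).
\]
\end{lemma}

\begin{proof}
Let $v$ be a component of $|k|^{-1/2}\varepsilon_\lambda(k)$, and let
$\rho=(k_1^2+k_2^2)^{1/2}$. Since $\varepsilon_1$ does not depend on $k_3$, the
function $v$ is smooth in $k_3$ for $\rho>0$, and
\[
 |\partial_{k_3}^m v|\le C|k|^{-1/2-m},\qquad m=0,1,2 .
\]
Pick $\xi\in C_0^\infty(\R^3)$ with $\xi(0)=1$. Then $F_0$ is a linear combination
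of terms $\xi v$ and terms $hv$, where $h=\zeta(|k|)-\zeta(0)\xi(k)$ or
$h=\zeta(|k|)k_i$.

Each such $h$ has compact support and satisfies $|h|\le C|k|$ and
$|\partial_{k_3}h|\le C$. So $\partial_{k_3}(hv)$ has compact support and is
bounded by $C|k|^{-1/2}$. By Plancherel's theorem, $|y|\,[hv](y)$ belongs to
$L^2(\R)$.

For $\xi v$, we integrate by parts $m=1$ or $2$ times:
\[
 \Big|\int e^{ik_3y}\,\xi v\,\dd k_3\Big|
 \le C|y|^{-m}\int|k|^{-1/2-m}\,\dd k_3=C'|y|^{-m}\rho^{1/2-m}.
\]
Using $m=1$ for $\rho<1/|y|$ and $m=2$ otherwise, we obtain
\[
 [\xi v](y)^2\le\frac{C}{y^2}\int_0^{1/|y|}\dd\rho
 +\frac{C}{y^4}\int_{1/|y|}^\infty\frac{\dd\rho}{\rho^2}=\frac{2C}{|y|^3}.
 \qedhere
\]
\end{proof}

\end{document}
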